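# A short proof of the existence and stability of time-periodic viscoelastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kagei and Takeda proved that the quasilinear elastic wave equation with viscoelastic damping on $\mathbb R^3$ has a time-periodic solution for small periodic forces, and that small perturbations of it decay at the linear rates. We give a short proof from textbook Fourier analysis, including proofs of all the linear estimates. Existence comes from a geometric series and stability from one bilinear estimate. The $L^q$ regularity theory with $q<2$, on which the original stability proof rests, is not needed. The stability theorem also extends to every Sobolev exponent $p\in[2,\infty)$ and to nonperiodic backgrounds.

## 1. Introduction

For $u(t,x)\in\mathbb R^3$, $x\in\mathbb R^3$, consider
$$
\mathcal Lu:=\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u-\nu\Delta\partial_tu=B(\nabla u,\nabla^2u)+g. \tag{1}
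$$
Here $\mu$, $\lambda+2\mu$ and $\nu$ are positive, and $B$ is any real bilinear map with constant coefficients.

Fix $T>0$ and $2\le p<\infty$. Put $Du=(\nabla u,\partial_tu)$ and
$$
X^m=H^m\cap W^{m,p},\qquad Y=L^1\cap X^1,\qquad X=\{(\nabla u,v)\in X^2\times X^1:\ u\in\dot H^1\}.
$$
The space $X$ carries the norm of $X^2\times X^1$. A *solution* on an interval $I$ is a distributional solution $u\in C(I;\dot H^1)$ with $Du\in C(I;X)$. Write $\langle t\rangle=1+t$ and
$$
\gamma(j,q)=2+\frac j2-\frac5{2q},\qquad \kappa(j,q)=\min\{\gamma(j,q),2\}.
$$

**Theorem 1 (existence).** *There are $\varepsilon,\rho,C>0$ with the following property. If $g$ is $T$-periodic and $\|g\|_{L^1(0,T;Y)}\le\varepsilon$, then (1) has exactly one $T$-periodic solution $u_*$ with $\sup_t\|Du_*\|_X\le\rho$. It satisfies*
$$\sup_t\|Du_*\|_X\le C\|g\|_{L^1(0,T;Y)}.$$

**Theorem 2 (stability).** *There are $\varepsilon,C>0$ with the following property. Let $u_*$ be any solution of (1) on $[0,\infty)$ with $\sup_t\|\nabla u_*\|_{X^2}\le\varepsilon$; neither $u_*$ nor $g$ need be periodic. Let $W_0=(\nabla f_0,f_1)\in X\cap L^1$ satisfy $E:=\|W_0\|_X+\|W_0\|_1\le\varepsilon$. Then (1) has exactly one solution $u_*+w$ on $[0,\infty)$ with $Dw(0)=W_0$. For $2\le q\le p$,*
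$$
\begin{aligned}
\|\nabla^{j+1}w(t)\|_q&\le CE\langle t\rangle^{-\kappa(j,q)} &&(j=0,1,2),\\
\|\nabla^{j}\partial_tw(t)\|_q&\le CE\langle t\rangle^{-\kappa(j,q)} &&(j=0,1),\\
\|\nabla w(t)\|_\infty&\le CE\langle t\rangle^{-2}.
\end{aligned}
$$

### Previous results

For $g=0$, small global solutions were studied by Ponce [P] when $\lambda+\mu=0$, and by Kagei and Takeda [KT1, KT2] in general. The linear decay rates $\gamma$ are those of diffusion waves; see Hoff–Zumbrun [HZ], Shibata [Sh] and Kobayashi–Shibata [KS]. Related periodic problems for compressible fluids are treated in [KTs, D].

The best previous result on the periodic problem (1), and to my knowledge the only previous proof, is due to Kagei and Takeda [KT]. Their Theorem 2.1 is Theorem 1. Their Theorem 2.2 is contained in the case of Theorem 2 where $p=5/2$ and $u_*$ is the periodic solution. In that case $\kappa=\gamma$, and the decay exponents are:

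| | $\nabla w,\ \partial_tw$ | $\nabla^2w,\ \nabla\partial_tw$ | $\nabla^3w$ |
|---|---|---|---|
| $L^2$ | $3/4$ | $5/4$ | $7/4$ |
| $L^{5/2}$ | $1$ | $3/2$ | $2$ |

The two formulations match as follows.

- The homogeneous norms of the data in [KT] are equivalent to ours, by the Gagliardo–Nirenberg inequality $\|f\|_{X^m}\lesssim\|f\|_1+\|\nabla^mf\|_2+\|\nabla^mf\|_p$. As in the norms used there, $C^1$ regularity in time means $\partial_tu\in C(I;X^1)$.
- We keep the constant $C$, as in [KT, (1.6)–(1.9)]. It is omitted from the displays in Theorems 2.1 and 2.2 there.
- Our rates for $\nabla w$ are half a power better than those printed in [KT, (2.10)], and agree with those obtained in [KT, §6].
- Fractional orders in [KT, (2.11)] follow from $\||\nabla|^\alpha v\|_q\lesssim\|v\|_q^{1-\alpha}\|\nabla v\|_q^\alpha$.

### What is new

The proof in [KT] imports a family of linear $L^p$–$L^q$ estimates, as well as the nonlinear estimates of [KT1, KT2]. It estimates a separate periodic kernel in three frequency zones. It then proves a regularity theorem giving $\nabla u_*$ and $\nabla^2u_*$ in $L^q$ for suitable $q<2$. Finally, it uses that theorem to bound eight weighted norms of each of two linearized terms. We make three simplifications.

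1. **The regularity theorem is eliminated.** The identity $z\,\partial a=\partial(az)-a\,\partial z$ moves a derivative off the background. At low frequencies we then need only $\nabla u_*\in L^2$.
2. **One estimate treats every term and every norm** (Lemma 5), including the quadratic term. Giving the high frequencies their own weight $\langle t\rangle^2$ also removes the restriction $p=5/2$.
3. **Existence needs no $L^p$ estimates for a periodic kernel.** It follows from a geometric series and the fact that $|\xi|^{-1}\in L^2_{\rm loc}(\mathbb R^3)$.

Only three linear estimates remain. They are known in substance [Sh, KS, KT1, KT2], and Lemma 3 proves them directly. No result of [KT, KT1, KT2] is assumed.

From [KT] we keep the period map, the contraction scheme, and the observation that $\|\nabla^2w\|_5$ decays like $t^{-2}$. Obtaining a periodic solution as a long-time limit goes back to Serrin [Se]. Splitting Duhamel's integral at $t/2$ and putting a divergence on the kernel are standard devices.

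Section 5 is not used for Theorems 1 and 2. It recovers the auxiliary regularity theorem [KT, Theorem 2.3], except for one range of exponents in which that theorem is false.

### Standard tools

We use the Sobolev, Young and Hausdorff–Young inequalities, and the following facts.

*Mikhlin's theorem* [G, §6.2]. If $|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|\le A$ on $\mathbb R^3\setminus\{0\}$ for $|\alpha|\le2$, then $m$ is a Fourier multiplier on $L^q$ of norm at most $C_qA$, for $1<q<\infty$.

*Bernstein's inequality.* If $\hat f$ is supported in a fixed ball, then $\|\nabla^jf\|_q\lesssim\|f\|_2$ for $2\le q\le\infty$.

*Products.* Since $H^2\subset L^\infty$ and $W^{1,q}\subset L^{2q}$ for $q=2,p$, Hölder's inequality gives
$$
\|fh\|_Y\lesssim\|f\|_{X^2}\|h\|_{X^1}. \tag{2}
$$

*Contraction.* On a Banach space, let $\mathcal A$ be linear of norm at most $1/4$, let $\mathcal B$ be bilinear of norm at most $K$, and let $\|x_0\|\le1/(16K)$. Then $x\mapsto x_0+\mathcal Ax+\mathcal B(x,x)$ is a $\frac12$-contraction of the ball $\|x\|\le1/(8K)$. Its unique fixed point there satisfies $\|x\|\le2\|x_0\|$.

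## 2. The linear flow

Write $\xi=r\theta$ with $|\theta|=1$. If $\mathcal Lu=0$, the components $y$ of $\hat u$ parallel and orthogonal to $\theta$ solve
$$y''+\nu r^2y'+c^2r^2y=0,$$
with $c=\sqrt{\lambda+2\mu}$ and $c=\sqrt\mu$ respectively. Let $\sigma_\pm$ be the roots of $\sigma^2+\nu r^2\sigma+c^2r^2$, and put
$$
k(t,r)=\frac{e^{t\sigma_+}-e^{t\sigma_-}}{\sigma_+-\sigma_-}=\int_0^te^{(t-s)\sigma_++s\sigma_-}\,ds. \tag{3}
$$
Then
$$
\binom{ry}{y'}(t)=\begin{pmatrix}\partial_tk+\nu r^2k&rk\\-c^2rk&\partial_tk\end{pmatrix}\binom{ry}{y'}(0). \tag{4}
$$
We have $\widehat{\partial_lu}=i\theta_l\,r\hat u$ and $r\hat u=-i\sum_l\theta_l\widehat{\partial_lu}$. Hence the propagator $S(t):Du(0)\mapsto Du(t)$ is a Fourier multiplier. Each of the four blocks of its symbol $\hat S(t,\xi)$ is a sum, over the two values of $c$, of the corresponding entry in (4) times a matrix polynomial in $\theta$.

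Choose $r_0>0$ so small that on $[0,r_0]$, for both values of $c$,
$$
\sigma_\pm=-\tfrac12\nu r^2\pm i\omega(r),\qquad \omega(r)=r\sqrt{c^2-\nu^2r^2/4},
$$
with $\omega$ smooth and $\omega'\ge c/2$. Since $r/\omega$ and $\sigma_\pm/\omega$ are smooth, (3) and (4) give
$$
\hat S(t,\xi)=\sum_\sigma A_\sigma(r,\theta)\,e^{t\sigma(r)}\qquad(r\le r_0). \tag{5}
$$
The sum runs over the four roots, and each $A_\sigma$ is smooth on $[0,r_0]\times\mathbb S^2$.

Fix a smooth cutoff $\chi(r)$, equal to $1$ for $r\le r_0/2$ and supported in $r<r_0$. The superscripts lo and hi denote multiplication by $\chi$ and $1-\chi$ on the Fourier side.

**Lemma 3.** *There is $\delta>0$ such that, for $t\ge0$, integers $j\ge0$ and $1\le b\le2\le q\le\infty$:*

(a) $\|S^{\rm hi}(t)U\|_X\lesssim e^{-\delta t}\|U\|_X$;

(b) $\|\nabla^jS^{\rm lo}(t)U\|_q\lesssim\langle t\rangle^{-\frac j2-\frac32(\frac1b-\frac1q)}\|U\|_b$;

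(c) $\|\nabla^jS^{\rm lo}(t)U\|_q\lesssim\langle t\rangle^{-\gamma(j,q)}\|U\|_1$.

*The constants do not depend on $b$ or $q$.*

*Proof.* (a) The function $k(t,\zeta)$ is entire in $\zeta$, because it solves a linear ODE with fixed initial data and coefficients polynomial in $\zeta$. We claim that, for small $\eta,\delta>0$,
$$
|\partial_tk|+|\zeta^2k|\lesssim e^{-\delta t}\quad\text{on }\ \Omega=\{|\zeta|\ge r_0/4,\ |\arg\zeta|\le\eta\}. \tag{6}
$$
As $\zeta\to\infty$, the roots, suitably labelled, satisfy $\sigma_+\to-c^2/\nu$ and $\sigma_-/\zeta^2\to-\nu$. So there is $R$ such that, for $|\zeta|\ge R$ and $|\arg\zeta|\le\pi/8$,
$$\operatorname{Re}\sigma_\pm\le-\frac{c^2}{2\nu},\qquad |\zeta|^2+|\sigma_\pm|\lesssim|\sigma_+-\sigma_-|.$$
There the quotient in (3) gives (6). For real $\zeta\in[r_0/4,R]$ both roots have negative real part. By compactness, $\operatorname{Re}\sigma_\pm\le-2\delta$ on $\Omega\cap\{|\zeta|\le R\}$ if $\eta$ and $\delta$ are small. There the integral in (3) gives (6).

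Cauchy's estimates on the discs $|\zeta-r|\le\eta r/2$ now yield
$$
|r^n\partial_r^nm|\le C_ne^{-\delta t}\qquad\text{for } r\ge r_0/2,\quad m\in\{\partial_tk,\ rk,\ r^2k\}.
$$
Thus $(1-\chi)m$, times any polynomial in $\theta$, satisfies Mikhlin's condition with $A\lesssim e^{-\delta t}$. So every block of $S^{\rm hi}(t)$ has norm $O(e^{-\delta t})$ on $X^1$ and on $X^2$. The upper right block also maps $X^1$ to $X^2$ with this bound, because $\xi\,rk=\theta\,r^2k$.

(b) By (5), the symbol is $O(r^je^{-\nu tr^2/2})$ and is supported in $r\le r_0$. Its $L^d$ norm is therefore $O(\langle t\rangle^{-j/2-3/(2d)})$. Take $1/d=1/b-1/q$ and apply the Hausdorff–Young and Hölder inequalities.

(c) By (5), the entries of the convolution kernel are finite sums of terms
$$
\Gamma(t,x)=\int_0^{r_0}\!\!\int_{\mathbb S^2}e^{i\phi}\,e^{-\nu tr^2/2}A(r,\theta)\,r^{j+2}\,d\theta\,dr,\qquad \phi=r\,x\cdot\theta\pm t\omega(r),
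$$
where $A$ is smooth and vanishes near $r=r_0$. Plancherel's theorem gives $\|\Gamma\|_2\lesssim\langle t\rangle^{-3/4-j/2}$. It suffices to prove $\|\Gamma\|_\infty\lesssim\langle t\rangle^{-2-j/2}$: Hölder's inequality then gives $\|\Gamma\|_q\lesssim\langle t\rangle^{-\gamma(j,q)}$, and Young's inequality gives (c). The bound is clear for $t\le1$, so let $t\ge1$.

If $|x|\le ct/4$, then $|\partial_r\phi|\ge ct/4$ and $|\partial_r^2\phi|\lesssim t$. Integrate by parts once in $r$. There are no boundary terms.

If $|x|\ge ct/4$, let $\vartheta$ be the polar angle measured from $x$, and integrate by parts once in $\vartheta$:
$$
\int_0^\pi e^{ir|x|\cos\vartheta}A\sin\vartheta\,d\vartheta=\frac{i}{r|x|}\int_0^\pi A\,\partial_\vartheta e^{ir|x|\cos\vartheta}\,d\vartheta=O\Big(\frac1{rt}\Big).
$$

In both cases,
$$
|\Gamma(t,x)|\lesssim\frac1t\int_0^\infty(1+tr^2)\,r^{j+1}e^{-\nu tr^2/2}\,dr\lesssim t^{-2-j/2}.\qquad\square
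$$

By (a), (b) and Bernstein's inequality, $S(t)$ is uniformly bounded on $X$. Functions with Fourier support in an annulus are dense in $X$, and on each annulus $\mathcal Lu=f$ is an ODE in $L^2$ with bounded coefficients. It follows that $S$ is a strongly continuous semigroup on $X$. It also follows that, for $f\in L^1_{\rm loc}([0,\infty);X^1)$ and any initial value in $X$, the equation $\mathcal Lu=f$ has exactly one solution, given by
$$
Du(t)=S(t)Du(0)+Jf(t),\qquad Jf(t):=\int_0^tS(t-s)(0,f(s))\,ds. \tag{7}
$$

## 3. Existence

**Lemma 4.** *If $f$ is $T$-periodic and $M=\|f\|_{L^1(0,T;Y)}<\infty$, then $\mathcal Lu=f$ has exactly one $T$-periodic solution. It satisfies $\sup_t\|Du\|_X\lesssim M$.*

*Proof.* Put $V=Jf(T)$. By (7), periodic solutions correspond to initial values $U_0\in X$ with
$$
U_0=S(T)U_0+V. \tag{8}
$$
There is at most one, since $\hat S(nT,\xi)\to0$ as $n\to\infty$ for every $\xi\ne0$. It remains to show that $U_0=\sum_{n\ge0}S(nT)V$ converges in $X$ and has norm $O(M)$.

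For the high-frequency part, this follows from Lemma 3(a) and $\|V\|_X\lesssim M$.

For $r\le r_0$, formula (5) and $\|\hat f\|_\infty\lesssim\|f\|_1$ give $|\hat V|\lesssim M$. Each function $1-e^{T\sigma(r)}$ has a simple zero at $r=0$, since $\sigma'(0)=\pm ic$, and no other zero in $[0,r_0]$. Summing the geometric series in (5) therefore gives
$$
\Big|\sum_{n=N}^{N'}\hat S(nT,\xi)\hat V(\xi)\Big|\lesssim\frac Mr\,e^{-\nu NTr^2/2}\qquad(r\le r_0).
$$
Since $1/r\in L^2_{\rm loc}(\mathbb R^3)$, the low-frequency series converges in $L^2$ to a sum of norm $O(M)$. By Bernstein's inequality the same holds in $X$. $\square$

*Proof of Theorem 1.* Let $\Pi f$ be the solution in Lemma 4. We must solve
$$u=\Pi g+\Pi B(\nabla u,\nabla^2u)$$
in the Banach space of $T$-periodic $u\in C(\mathbb R;\dot H^1)$ with $Du\in C(\mathbb R;X)$, normed by $\sup_t\|Du\|_X$. (Written out using (7) and (8), this is the integral equation [KT, (2.5)].) By (2) and Lemma 4, the bilinear map $(u,v)\mapsto\Pi B(\nabla u,\nabla^2v)$ is bounded. The contraction principle applies with $\mathcal A=0$. $\square$

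## 4. Stability

Let $Z$ be the Banach space of $W\in C([0,\infty);X)$ with finite norm
$$
\|W\|_Z=\sup_{t\ge0}\ \langle t\rangle^2\|W^{\rm hi}(t)\|_X+\sup_{\substack{t\ge0,\ j\in\{0,1,2\}\\ 2\le q\le\infty}}\langle t\rangle^{\kappa(j,q)}\|\nabla^jW^{\rm lo}(t)\|_q .
$$
Bernstein's inequality gives $\sup_t\|W\|_X\lesssim\|W\|_Z$. Lemma 3(a) and (c) give $\|S(\cdot)W_0\|_Z\lesssim E$.

**Lemma 5.** *Let $a:[0,\infty)\to X^2$ be bounded and continuous, and let $W=(z,v)\in Z$. If $h=B(a,\nabla z)$ or $h=B(z,\nabla a)$, then*
$$\|Jh\|_Z\lesssim\sup_t\|a\|_{X^2}\,\|W\|_Z .$$

*Proof.* Normalize both factors on the right to $1$.

*High frequencies.* Split $z=z^{\rm hi}+z^{\rm lo}$. By (2), the Leibniz rule and $\kappa(j,\infty)=2$,
$$
\|h(s)\|_{X^1}\lesssim\|z^{\rm hi}(s)\|_{X^2}+\|z^{\rm lo}(s)\|_{W^{2,\infty}}\lesssim\langle s\rangle^{-2}.
$$
Hence Lemma 3(a) gives
$$\|(Jh)^{\rm hi}(t)\|_X\lesssim\int_0^te^{-\delta(t-s)}\langle s\rangle^{-2}\,ds\lesssim\langle t\rangle^{-2}.$$

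*Low frequencies.* Since $\kappa(0,\infty)=\kappa(1,5)=2$ and $H^2\subset L^\infty\cap W^{1,5}$,
$$
\|z(s)\|_2\lesssim\langle s\rangle^{-3/4},\qquad \|\nabla z(s)\|_2\lesssim\langle s\rangle^{-5/4},\qquad \|z(s)\|_\infty+\|\nabla z(s)\|_5\lesssim\langle s\rangle^{-2}.
$$
In components, $h$ is a linear combination of products $a\,\partial z$, or of products $z\,\partial a=\partial(az)-a\,\partial z$. In either case,
$$
h=h_0+\operatorname{div}h_1,\qquad |h_0|\lesssim|a||\nabla z|,\qquad |h_1|\lesssim|a||z|.
$$
Using only $\|a\|_2\lesssim1$, Hölder's inequality gives
$$
\|h_0\|_1\lesssim\langle s\rangle^{-5/4},\qquad \|h_1\|_1\lesssim\langle s\rangle^{-3/4},\qquad \|h_0\|_{10/7}+\|h_1\|_2\lesssim\langle s\rangle^{-2}. \tag{9}
$$

Fix $j,q$ and write $\gamma=\gamma(j,q)$, $\kappa=\kappa(j,q)$. To estimate $\|\nabla^j(Jh)^{\rm lo}(t)\|_q$, put the divergence on the kernel and split the time integral at $t/2$.

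By Lemma 3(c) and the $L^1$ bounds in (9), the interval $[0,t/2]$ contributes at most a constant times
$$
\langle t\rangle^{-\gamma}\int_0^{t/2}\langle s\rangle^{-5/4}\,ds+\langle t\rangle^{-\gamma-1/2}\int_0^{t/2}\langle s\rangle^{-3/4}\,ds\lesssim\langle t\rangle^{-\gamma}\le\langle t\rangle^{-\kappa}.
$$

On $[t/2,t]$, apply Lemma 3(b) to $h_0$ with $b=10/7$, and to $h_1$ with $b=2$ and $j+1$ derivatives. The two decay exponents are
$$\frac j2+\frac{21}{20}-\frac3{2q}\qquad\text{and}\qquad\frac j2+\frac54-\frac3{2q}.$$
Both are at least $\gamma-\frac{19}{20}$, hence at least $\kappa-\frac{19}{20}$. Since $\kappa\le2$, this interval contributes at most a constant times
$$
\langle t\rangle^{-2}\int_0^{t/2}\langle\tau\rangle^{2-\kappa}\langle\tau\rangle^{-21/20}\,d\tau\le20\,\langle t\rangle^{-\kappa}.\qquad\square
$$

*Proof of Theorem 2.* Put $a=\nabla u_*$ and $W=(z,v)=Dw$. By (7), the problem is equivalent to
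$$
W=S(\cdot)W_0+J\big[B(a,\nabla z)+B(z,\nabla a)\big]+J\big[B(z,\nabla z)\big].
$$
By Lemma 5, the linear term has operator norm $O(\varepsilon)$ on $Z$. By the same lemma and $\sup_t\|z\|_{X^2}\lesssim\|W\|_Z$, the last term comes from a bounded bilinear map on $Z$. For small $\varepsilon$, the contraction principle gives a solution with $\|W\|_Z\lesssim E$.

Each norm in Theorem 2 is at most $\|\nabla^jW^{\rm lo}\|_q+C\|W^{\rm hi}\|_X$ for the corresponding $j$ and $q$. This gives all the stated decay estimates.

For uniqueness, let $\widetilde W\in C([0,\infty);X)$ be any other solution with the same data, not assumed small or decaying. Both solutions are bounded in $X$ on each compact time interval. There (2) and (7) give
$$\|W(t)-\widetilde W(t)\|_X\le C\int_0^t\|W(s)-\widetilde W(s)\|_X\,ds.$$
Gronwall's lemma gives $W=\widetilde W$. $\square$

This completes the proof of existence and stability.

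## 5. Supplement: integrability of the periodic solution

For completeness we also treat [KT, Theorem 2.3].

**Proposition 6.** *Let $u_*$ be the solution in Theorem 1, and let $M=\|g\|_{L^1(0,T;Y)}$. Then $\nabla^mu_*\in C(\mathbb R;L^q)$, with norm at most $C_qM$, in the following cases:*

- *$m=1$ and $3/2<q\le\infty$;*
- *$m=2$ and $q>1$, where $q\le3p/(3-p)$ if $p<3$, $q<\infty$ if $p=3$, and $q\le\infty$ if $p>3$;*
- *$m=3$ and $2\le q\le p$.*

*For $m=3$ and $1<q<2$, the same holds with $M$ replaced by $M+\|\nabla g\|_{L^1(0,T;L^q)}$, if this is finite.*

*Proof.* For $q\ge2$, use Theorem 1 and Sobolev embedding. Now let $1<q<2$ and $f=B(\nabla u_*,\nabla^2u_*)+g$. The series in Lemma 4, started at time $t$, gives
$$
\widehat{\nabla^2u_*}(t,\xi)=\int_0^TG_\tau(\xi)\,\hat f(t-\tau,\xi)\,d\tau,
$$
where $G_\tau$ is $i\xi$ tensored with the upper right block of $\sum_{n\ge0}\hat S(\tau+nT,\xi)$.

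This symbol satisfies Mikhlin's condition uniformly for $\tau\in[0,T]$. For $(1-\chi)G_\tau$, sum the exponentially decaying bounds on $r^2k$ from the proof of Lemma 3(a). For $\chi G_\tau$, use (5) and the smoothness of $re^{\tau\sigma}/(1-e^{T\sigma})$ up to $r=0$. Hence
$$
\|\nabla^{2+j}u_*(t)\|_q\le C_q\|\nabla^jf\|_{L^1(0,T;L^q)}\qquad(j=0,1).
$$
The same bound for differences of time translates gives continuity in $t$.

By (2) and the Cauchy–Schwarz inequality, $B(\nabla u_*,\nabla^2u_*)$ and its gradient are $O(M^2)$ in $L^1\cap L^2$. Also $Y\subset L^q$. This proves the cases $m=2,3$. The case $m=1$ follows from Sobolev's inequality $\|\nabla u_*\|_{3q/(3-q)}\lesssim\|\nabla^2u_*\|_q$. $\square$

**Remark.** In [KT, (2.14)] the bound for $m=3$ and $1<q<2$ is stated without the extra hypothesis on $\nabla g$. In that form it fails. Take a nonzero smooth vector field $\varphi$ supported in the unit ball, and the time-independent force
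$$
g(x)=\epsilon\sum_{n\ge2}\frac{\sin(nx_1)\,\varphi(x-3ne_2)}{n^{3/2}\log n}.
$$
The summands have disjoint supports. For large $n$, the gradient of the $n$th summand has $L^q$ norm comparable to $(\sqrt n\log n)^{-1}$. Thus $\|g\|_Y=O(\epsilon)$, but $\nabla g\notin L^q$ for $1<q<2$.

By uniqueness, $u_*$ equals all its time translates, so it is stationary. If $\nabla^3u_*$ belonged to $L^q$, differentiating (1) would give $\nabla g\in L^q$, a contradiction. The stability proof in [KT] does not use this range of (2.14).
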